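\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}

\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\GG{\mathcal{G}}
\newcommand\SSS{\mathcal{S}}
\newcommand\TT{\mathcal{T}}
\newcommand\Env{\mathcal{E}nv}
\newcommand\Cat{\mathcal{C}at}
\newcommand\dive{\preccurlyeq}
\newcommand\inv{^{-1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{The groups of finite Garside germs with common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Garside family, Garside germ, weak Garside group, lattice,
Helly group, biautomatic group, cancellativity}
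\subjclass{20F36, 20M05, 18B40, 20F10}

\begin{document}

\begin{abstract}
The axioms for a Garside family are one-sided. We show that, if common
right-multiples exist and the family has finite height, then the enveloping
groupoid carries, up to equivalence, a two-sided Garside structure. This
determines the groups defined by finite Garside germs with common
right-multiples: they are the groups acting geometrically on a lattice with a
shift. In particular they are biautomatic, and the torsion-free ones are weak
Garside groups. By contrast, no algorithm decides whether the category defined
by such a germ is right-cancellative, even when there are only two objects.
\end{abstract}

\maketitle

Garside's work on braids~\cite{Gar} was first axiomatized by conditions that
treat left and right alike. A Garside monoid~\cite{DP, Dgk} is cancellative on
both sides, has lcms and gcds on both sides, and contains an element whose left-
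and right-divisors coincide. The same is required of the Garside categories
of~\cite{Bes, Kra}, whose groups are known as weak Garside groups. Later the
symmetry was given up, in left-Garside categories~\cite{Dht} and then in the
Garside families and Garside germs of Dehornoy, Digne and Michel~\cite{DDM}.
There, only left-cancellativity is assumed, and the distinguished family need
not be closed under left-divisor.

Two questions then arise. Which groups does the wider framework reach? And can
the two-sided properties that were dropped be recognized from a germ, as the
one-sided properties are in~\cite{DDM}?

We study these questions for finite germs with common right-multiples, the
setting in which one computes with fractions. The answer to the first is that
the one-sided axioms give the same groups as the two-sided ones
(Theorem~\ref{T:Groups}). This holds although the category of the germ may fail
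to embed in a groupoid. Hence a finite list of one-sided verifications is enough
to prove that a group is biautomatic. The underlying construction
(Theorem~\ref{T:Two}) also applies to infinite families of finite height. The
answer to the second question is negative: right-cancellativity is undecidable
for finite Garside germs (Theorem~\ref{T:Undec}).

The closest earlier result is that a finite right-bounded Garside family in a
cancellative category is bounded, when the bounding map is injective on targets;
see \cite[Chapter~V]{Book}. That result assumes right-cancellativity, closure
under left-divisor and an injectivity condition, none of which is assumed here.
The maps~$\partial$ and~$\phi$ below are standard~\cite{Dht, Book}, and
inverting an endomorphism by a direct limit is an old device, see for
instance~\cite{Jor}. The Helly property of weak Garside groups is due to Huang
and Osajda~\cite{HO}, and the description of two-sided structures by lattices
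with a shift comes from~\cite{Hae, HH}. We reprove what we need from these
papers, in order to allow invertible elements. Cancellativity was shown to be
undecidable for general automatic semigroups by Cain~\cite{Cai}.

The scope of the paper is limited. Artin--Tits monoids have finite Garside
families~\cite{DDH}, but they lack common multiples outside the spherical case.
So we do not settle the main problem left in this direction, namely whether all
Artin--Tits groups are automatic. Our results show that it cannot be settled by
realizing these groups as groups of fractions of finite germs
(Corollary~\ref{C:Artin}).

Section~\ref{S:Prelim} recalls the definitions and the first consequences of the
existence of common multiples. Section~\ref{S:Two} constructs the two-sided
structure, Section~\ref{S:Groups} identifies the groups, and
Section~\ref{S:Undec} deals with right-cancellativity.

%%%%%%%%
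\section{Garside families with common multiples}
\label{S:Prelim}

\subsection{Terminology}

We follow~\cite{DDM}. Categories are small, and $fg$ is defined when the target
of~$f$ is the source of~$g$. Let $\CC$ be a left-cancellative category. We write
$f \dive g$ if $g = fg'$ holds for some~$g'$, and $f \prec g$ if, in addition,
$g \dive f$ fails. We say that $\CC$ \emph{admits common right-multiples} if any
two elements with the same source have one. We denote by~$\CC^\times$ the family
of invertible elements and, for $\SSS \subseteq \CC$, we put
$\SSS^\sharp = \SSS\CC^\times \cup \CC^\times$. An \emph{$\SSS$-head} of~$g$ is
a $\dive$-greatest element among the left-divisors of~$g$ that lie in~$\SSS$.

If $\SSS$ is a Garside family, so is~$\SSS^\sharp$. \emph{From now on, Garside
families are assumed to satisfy $\SSS = \SSS^\sharp$.} The following criterion
may then be taken as their definition.

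\begin{prop}[{\cite[Proposition~3.9]{DDM}}]
\label{P:Crit}
A subfamily $\SSS = \SSS^\sharp$ of a left-cancellative category~$\CC$ is a
Garside family if and only if it generates~$\CC$, it is closed under
right-divisor, and every element of~$\CC$ has an $\SSS$-head.
\end{prop}

The \emph{germ} of~$\SSS$ is the set~$\SSS$ equipped with the products~$st$ that
lie in~$\SSS$. These products form a presentation of~$\CC$
\cite[Proposition~4.8]{DDM}, so that $\CC$ is the category~$\Cat(\SSS)$ defined
by the germ. Our convention does not affect finiteness. Indeed, a Garside germ
in the sense of~\cite{DDM} contains the identity-elements and is closed under
right-divisor, so it contains~$\CC^\times$; if it is finite, so is its
$\sharp$-closure.

\begin{defi}
The \emph{height} of~$\SSS$ is the supremum of the integers~$N$ such that $\SSS$
contains a chain $s_0 \prec s_1 \prec \cdots \prec s_N$.
\end{defi}

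Finite families have finite height. We often use the following observation: in a
preordered set of finite height, a nonempty subset in which any two elements
have a common upper bound has a greatest element. Any maximal element is one.

Finally, $\Env(\CC)$ is the groupoid obtained by formally inverting all elements
of~$\CC$. The \emph{groups of~$\CC$}, or of its germ, are the groups
$\Env(\CC)(x,x)$ for $x$ an object. We use Ore's theorem
\cite[Chapter~II]{Book}: a cancellative category with common right-multiples
embeds in its enveloping groupoid, which is the unique groupoid containing it
whose elements are all fractions~$fg\inv$ of elements of the category.

\subsection{The functor~$\phi$}

The existence of common right-multiples can be read in the germ.

\begin{prop}
\label{P:Delta}
Assume that $\SSS$ is a Garside family of finite height in a left-cancellative
category~$\CC$. Then $\CC$ admits common right-multiples if and only if, for
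every object~$x$, the elements of~$\SSS$ with source~$x$ have a $\dive$-greatest
element~$\Delta(x)$.
\end{prop}

Suppose that such elements~$\Delta(x)$ have been chosen. Let $\phi(x)$ be the
target of~$\Delta(x)$, and put
$\Delta^{[k]}(x) = \Delta(x)\Delta(\phi(x)) \cdots \Delta(\phi^{k-1}(x))$. For
$s$ in~$\SSS$ with source~$x$, define $\partial s$ by
$s\,\partial s = \Delta(x)$. Being a right-divisor of~$\Delta(x)$, the
element~$\partial s$ lies in~$\SSS$.

\begin{lemm}
\label{L:Phi}
In this situation, $\phi$ extends to a unique functor from~$\CC$ to itself such
that
\begin{equation}
\label{E:Nat}
g\,\Delta^{[k]}(y) = \Delta^{[k]}(x)\,\phi^k(g)
\qquad\text{for all $g$ in $\CC(x,y)$ and $k \ge 0$.}
\end{equation}
We have $\phi(s) = \partial^2 s$ for $s$ in~$\SSS$, and
$\phi(\Delta(x)) = \Delta(\phi(x))$. Moreover, every element of~$\SSS^k$ with
source~$x$ left-divides~$\Delta^{[k]}(x)$.
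\end{lemm}

\begin{proof}
For $s$ in $\SSS(x,y)$, we have
$s\Delta(y) = s\,\partial s\,\partial^2 s = \Delta(x)\,\partial^2 s$. As $\SSS$
generates~$\CC$, it follows that $\Delta(x) \dive g\Delta(y)$ holds for every~$g$
in~$\CC(x,y)$. Define $\phi(g)$ by $g\Delta(y) = \Delta(x)\phi(g)$. By
left-cancellativity, $\phi(g)$ is unique and $\phi$ is a functor. Iterating
gives~\eqref{E:Nat}, and taking $g = \Delta(x)$ gives
$\phi(\Delta(x)) = \Delta(\phi(x))$. The last assertion follows by induction
on~$k$: for $s$ in $\SSS(x,y)$ and $g \dive \Delta^{[k]}(y)$, we have
\[
sg \dive s\Delta^{[k]}(y) = \Delta^{[k]}(x)\,\phi^k(s)
\dive \Delta^{[k+1]}(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Delta}]
If two elements of~$\SSS$ left-divide~$g$, they left-divide an $\SSS$-head
of~$g$. So, if $\CC$ admits common right-multiples, any two elements of~$\SSS$
with source~$x$ have a common upper bound in~$\SSS$, and $\Delta(x)$ exists
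because the height is finite. The converse follows from the last assertion of
Lemma~\ref{L:Phi}.
\end{proof}

%%%%%%%%
\section{From one side to two sides}
\label{S:Two}

In general the functor~$\phi$ is neither injective nor surjective. We show that
making it bijective repairs all defects of symmetry at once, and does not change
the groups.

\begin{defi}
A Garside family~$\TT$ of a category~$\DD$ is called \emph{two-sided} if it has
greatest elements~$\Delta(x)$ as in Proposition~\ref{P:Delta} and the following
hold:

(i) the category~$\DD$ is cancellative and $\phi$ is an automorphism of~$\DD$;

(ii) the family~$\TT$ is both the family of all left-divisors and the family of
all right-divisors of the elements~$\Delta(x)$;

(iii) any two elements of~$\DD$ with the same source have a right-lcm and a
left-gcd, and any two with the same target have a left-lcm and a right-gcd.
\end{defi}

When $\TT$ is finite and $\DD$ has no nontrivial invertible element, this is the
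classical notion of a Garside category of finite type, and the groups of~$\DD$
are called \emph{weak Garside groups}.

\begin{theo}
\label{T:Two}
Assume that $\CC$ is a left-cancellative category that admits common
right-multiples, and that $\SSS$ is a Garside family of finite height in~$\CC$.
Then there exist a category~$\DD$, a two-sided Garside family~$\TT$ of~$\DD$,
and a functor $\iota\colon \CC \to \DD$ that maps~$\SSS$ into~$\TT$ and induces
an equivalence $\Env(\CC) \to \Env(\DD)$. The height of~$\TT$ is at most that
of~$\SSS$.

If $\SSS$ is finite, then $\pi = \phi^m$ is idempotent for some $m \ge 1$, and
one can take $\DD = \pi(\CC)$, $\TT = \pi(\SSS)$, and $\iota = \pi$.
\end{theo}

The hypotheses of Theorem~\ref{T:Two} are in force until the end of the section.

\subsection{The limit category}

Let $\DD$ be the direct limit of the sequence
\[
\CC \xrightarrow{\ \phi\ } \CC \xrightarrow{\ \phi\ } \CC
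\xrightarrow{\ \phi\ } \cdots.
\]
Its elements are the classes $[g,k]$ with $g \in \CC$ and $k \ge 0$, subject to
$[g,k] = [\phi(g), k+1]$, and its objects are described in the same way. Any
finite list of equalities between products that holds in~$\DD$ already holds
in~$\CC$ for representatives taken at a sufficiently late stage~$k$. We put
\[
\iota(g) = [g,0], \qquad \TT = \{[s,k] \mid s \in \SSS,\ k \ge 0\}.
\]
As $\phi$ maps~$\SSS$ into itself, an element of~$\TT$ is represented by an
element of~$\SSS$ at every sufficiently late stage.

\begin{lemm}
\label{L:Equiv}
The functor $\Env(\iota)$ is an equivalence.
\end{lemm}

\begin{proof}
By~\eqref{E:Nat}, the elements~$\Delta(x)$ define a natural isomorphism from the
identity of~$\Env(\CC)$ to~$\Env(\phi)$. So $\Env(\phi)$ is fully faithful. The
functor~$\Env$ is a left adjoint, hence $\Env(\DD)$ is the direct limit of copies
of~$\Env(\CC)$ along~$\Env(\phi)$. Therefore $\Env(\iota)$ is fully faithful. It
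is essentially surjective because $[\Delta^{[k]}(x), k]$ connects the
object~$[x,k]$ with~$[x,0]$.
\end{proof}

We do not know that $\phi$ preserves heads. The next proof uses the height
instead.

\begin{lemm}
\label{L:Limit}
The category~$\DD$ is left-cancellative, and $\TT$ is a Garside family of~$\DD$
whose height is at most that of~$\SSS$.
\end{lemm}

\begin{proof}
Passing to a late stage shows that $\DD$ is left-cancellative, that $\TT$
generates~$\DD$, that it is closed under right-divisor, and that
$\TT = \TT^\sharp$ holds. A chain $t_0 \prec \cdots \prec t_N$ in~$\TT$ is
represented at some stage by a chain $s_0 \dive \cdots \dive s_N$ in~$\SSS$. The
latter is strict, since $s_{i+1} \dive s_i$ would imply $t_{i+1} \dive t_i$. This
bounds the height of~$\TT$.

Let $g$ be an element of~$\DD$, and let $t, t'$ be left-divisors of~$g$
in~$\TT$. At some stage~$k$, they are represented by elements of~$\SSS$ that
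left-divide a representative of~$g$. If $h$ is an $\SSS$-head of that
representative, we obtain $t, t' \dive [h,k] \dive g$. Thus the left-divisors
of~$g$ in~$\TT$ form a nonempty directed set. As the height is finite, $g$ has a
$\TT$-head, and Proposition~\ref{P:Crit} applies.
\end{proof}

By Lemma~\ref{L:Phi}, the functor~$\phi$ commutes with~$\Delta$ and
with~$\partial$. So we may define
\[
\Delta([x,k]) = [\Delta(x), k], \qquad \partial[s,k] = [\partial s, k], \qquad
\phi([g,k]) = [\phi(g), k].
\]
Then $\Delta([x,k])$ is a greatest element of~$\TT$ with source~$[x,k]$, and
$\partial$ and~$\phi$ are the maps attached to this choice by
Lemma~\ref{L:Phi}. On~$\DD$, the functor~$\phi$ is an automorphism, with inverse
$[g,k] \mapsto [g,k+1]$, and it permutes~$\TT$.

\begin{lemm}
\label{L:Sym}
The category~$\DD$ is right-cancellative, and $\TT$ is both the family of
left-divisors and the family of right-divisors of the elements~$\Delta(x)$.
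\end{lemm}

\begin{proof}
Assume $fg = f'g$ with $f, f'$ in~$\DD(x,y)$. As $g$ left-divides
$\Delta^{[k]}(y)$ for some~$k$, we get $f\Delta^{[k]}(y) = f'\Delta^{[k]}(y)$.
By~\eqref{E:Nat} and left-cancellativity, we deduce $\phi^k(f) = \phi^k(f')$,
whence $f = f'$.

As $\partial^2 = \phi$ permutes~$\TT$, so does~$\partial$. Hence every element
of~$\TT$ right-divides some~$\Delta(x)$. The converse holds because $\TT$ is
closed under right-divisor.

Every element of~$\TT$ left-divides some~$\Delta(x)$. Conversely, assume
$fg = \Delta(x)$. Then $g$ lies in~$\TT$, so we have $g = \partial t$ for
some~$t$ in~$\TT$, say with source~$x'$. The target of~$g$ is both $\phi(x)$
and~$\phi(x')$, whence $x = x'$. Then $fg = tg$ holds, and $f = t$ lies in~$\TT$.
\end{proof}

\subsection{The lattice property}
\label{SS:Lattice}

It remains to construct lcms and gcds, whose existence is not assumed in~$\CC$.

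\begin{defi}
A \emph{shift} of a partially ordered set~$L$ is an automorphism~$\Phi$ of~$L$
such that $a \le \Phi a$ holds for every~$a$ and, for all~$a, b$, one has
$b \le \Phi^k a$ for some~$k$.
\end{defi}

By Ore's theorem, $\DD$ embeds in $\GG = \Env(\DD)$. Fix an object~$o$. On the
elements of~$\GG$ with source~$o$, define $f \le g$ to mean $f\inv g \in \DD$.
This is a preordering, and we denote by~$L$ the associated partially ordered
set. For $f$ with target~$y$, put $\Phi f = f\Delta(y)$.

The map~$\Phi$ is bijective because $\phi$ permutes the objects. The
automorphism~$\phi$ extends to~$\GG$, and we have
$(\Phi f)\inv \Phi g = \phi(f\inv g)$. So $\Phi$ induces an automorphism of~$L$.
If $f\inv g$ is written $uv\inv$ with $u$ in~$\TT^k$ and $v$ in~$\DD$, we have
$g \le gv = fu \le \Phi^k f$. Hence $\Phi$ is a shift of~$L$.

Call a pair $(f,g)$ a \emph{step} if $f \le g \le \Phi f$ holds. By
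Lemma~\ref{L:Sym}, this means $f\inv g \in \TT$. So Lemma~\ref{L:Limit} gives
three facts:
\begin{itemize}
\item the intervals $[f, \Phi f]$ have finite height;
\item if $f \le g$ holds, a finite sequence of steps leads from~$f$ to~$g$;
\item if $f \le g$ holds, the set $[f, \Phi f] \cap [f, g]$ has a greatest
element, denoted by~$H_f(g)$.
\end{itemize}

\begin{lemm}
\label{L:Lattice}
The partially ordered set~$L$ is a lattice.
\end{lemm}

\begin{proof}
First let $a, b$ lie in an interval $I = [f, \Phi f]$. We have
$\Phi\inv b \le f \le a$, so $c = H_{\Phi\inv b}(a)$ is defined. It is the
greatest common lower bound of~$a$ and~$b$ among the elements
above~$\Phi\inv b$. These elements include all those of~$I$. In particular
$f \le c$ holds, and $c$ is the meet of~$a$ and~$b$ in~$I$. The common upper
bounds of~$a$ and~$b$ in~$I$ include~$\Phi f$ and are closed under such meets. As
$I$ has finite height, there is a least one, say~$d$. If $g$ is any common upper
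bound of~$a$ and~$b$ in~$L$, then $H_f(g)$ is one in~$I$, whence
$d \le H_f(g) \le g$. So $d$ is the join $a \vee b$ in~$L$. Moreover $(a,d)$ and
$(b,d)$ are steps, since $d \le \Phi f$ holds and $\Phi f$ lies below both
$\Phi a$ and~$\Phi b$.

Next let $a, b$ be arbitrary. As $\Phi$ is a shift, they have a common lower
bound~$f$. Choose sequences of steps $f = z_{0,0}, \ldots, z_{p,0} = a$ and
$f = z_{0,0}, \ldots, z_{0,q} = b$. By the previous paragraph, we can define
inductively
\[
z_{i+1,j+1} = z_{i+1,j} \vee z_{i,j+1},
\]
all edges of the resulting grid being steps. Every common upper bound of~$a$
and~$b$ lies above each~$z_{i,j}$, so $z_{p,q}$ is the join of~$a$ and~$b$.

For meets, let $Z$ be the set of common lower bounds of~$a$ and~$b$. It is
nonempty, closed downwards, and closed under joins. There exist $f$ in~$Z$ and
$k \ge 0$ such that $\Phi^k f$ is an upper bound of~$Z$. Choose them with $k$
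minimal, and suppose $k \ge 1$. The set $Z \cap [f, \Phi f]$ is closed under
joins, so it has a greatest element~$f'$. For every $z$ in~$Z$, the element
$f \vee \Phi^{1-k}z$ lies in that set. We deduce $\Phi^{1-k}z \le f'$, that is,
$z \le \Phi^{k-1}f'$. This contradicts the choice of~$k$. Hence $k$ is zero, and
$f$ is the meet of~$a$ and~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Two}]
The elements of~$\DD$ with source~$o$ are those above~$1_o$, and on them $\le$
is left-divisibility. The elements of~$\DD$ with target~$o$ are the inverses of
those below~$1_o$, and $f$ right-divides~$g$ if and only if $g\inv \le f\inv$
holds. So Lemma~\ref{L:Lattice} provides all lcms and gcds. Together with
Lemmas~\ref{L:Equiv}--\ref{L:Sym}, this proves the first part.

Assume that $\SSS$ is finite. Some power $\pi = \phi^m$ is idempotent on the
finite set~$\SSS$, hence on~$\CC$. Then $\pi(\CC)$ is the subcategory fixed
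by~$\phi^m$. It is stable under~$\phi$, which is injective on it, so $\iota$ is
injective on~$\pi(\CC)$. Given $[g,k]$, choose $j \ge m$ such that $m$
divides~$k+j$. Then $\phi^j(g)$ lies in~$\pi(\CC)$, and we have
\[
[g,k] = [\phi^j(g), k+j] = [\phi^j(g), 0].
\]
If $g$ lies in~$\SSS$, then $\phi^j(g)$ lies in~$\pi(\SSS)$. Thus $\iota$
identifies $\pi(\CC)$ with~$\DD$ and $\pi(\SSS)$ with~$\TT$. Finally, we have
$\iota(g) = [\pi(g), m] = \iota(\pi(g))$ for every~$g$.
\end{proof}

%%%%%%%%
\section{The groups of finite germs}
\label{S:Groups}

\subsection{A characterization}

Say that a group \emph{acts geometrically} on a lattice~$L$ with a shift~$\Phi$
if the intervals $[a, \Phi a]$ are finite, and the group acts by automorphisms
of~$L$ that commute with~$\Phi$, with finite stabilizers and finitely many
orbits.

\begin{theo}
\label{T:Groups}
For a group~$G$, the following are equivalent:

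{\rm(i)} $G$ is a group of a finite Garside germ whose category admits common
right-multiples;

{\rm(ii)} $G$ is a group of a category with a finite two-sided Garside family;

{\rm(iii)} $G$ acts geometrically on a nonempty lattice with a shift.

\noindent
If these conditions hold and $G$ is torsion-free, or if the category in
{\rm(i)} has no nontrivial invertible element, then $G$ is a weak Garside group.
\end{theo}

\begin{proof}
By Theorem~\ref{T:Two}, (i) implies~(ii).

Assume~(ii), say $G = \Env(\DD)(o,o)$. The construction of
Subsection~\ref{SS:Lattice} gives a lattice~$L$ with a shift~$\Phi$, on which $G$
acts by left-multiplication, commuting with~$\Phi$. Two elements with the same
target lie in the same orbit, and there are finitely many objects. The
stabilizer of the class of an element~$f$ with target~$y$ is
$f\,\DD^\times(y,y)\,f\inv$. It is finite because $\TT$ includes~$\DD^\times$.
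The intervals $[f, \Phi f]$ are finite because $\TT$ is. So (iii) holds.

Assume~(iii), and let $X$ be a set of representatives of the orbits. Let $\GG$ be
the groupoid of triples $(x,g,y)$ with $x, y \in X$ and $g \in G$, with product
$(x,g,y)(y,h,z) = (x,gh,z)$. Put
\[
\CC = \{(x,g,y) \mid x \le gy\}, \qquad
\SSS = \{(x,g,y) \mid x \le gy \le \Phi x\}.
\]
Then $\CC$ is a cancellative category, whose invertible elements are the triples
satisfying $x = gy$, and $\SSS = \SSS^\sharp$ is finite. We check the conditions
of Proposition~\ref{P:Crit}. If $a \le b \le \Phi^k a$ holds in~$L$, the elements
$a_i = b \wedge \Phi^i a$ satisfy $a_0 = a$, $a_k = b$, and
$a_i \le a_{i+1} \le \Phi a_i$. So $\SSS$ generates~$\CC$. Next,
$a \le b \le c \le \Phi a$ implies $c \le \Phi b$, so $\SSS$ is closed under
right-divisor. Finally, writing $gy \wedge \Phi x = hz$ with $z$ in~$X$, we obtain
an $\SSS$-head $(x,h,z)$ of $(x,g,y)$. Thus $\SSS$ is a Garside family. As any two
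elements of~$L$ have an upper bound, $\CC$ admits common right-multiples and
every element of~$\GG$ is a right fraction of elements of~$\CC$. By Ore's
theorem, we have $\GG = \Env(\CC)$, which gives~(i).

If $G$ is torsion-free, it acts freely on~$L$, and the category just constructed
has no nontrivial invertible element. Whenever $\CC$ has this property, so does
its subcategory~$\pi(\CC)$, and $G$ is a weak Garside group by
Theorem~\ref{T:Two}.
\end{proof}

\subsection{Consequences}

A connected graph is \emph{Helly} if every family of pairwise intersecting balls
has a common vertex. A group is \emph{Helly} if it acts on a locally finite Helly
graph with finite stabilizers and finitely many orbits of vertices. By the main
results of~\cite{CCGHO}, Helly groups are biautomatic and satisfy the
Farrell--Jones conjecture. The graph used below is the usual
one~\cite{HO, Hae}.

\begin{coro}
\label{C:Helly}
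Let $G$ be a group of a finite Garside germ whose category admits common
right-multiples. Then $G$ is Helly. In particular, it is biautomatic, its
conjugacy problem is solvable, and it satisfies the Farrell--Jones conjecture.
Moreover, $G$ is finite or has a central element of infinite order.
\end{coro}

\begin{proof}
Let $L$ and $\Phi$ be constructed from $\DD = \pi(\CC)$. Join two distinct
elements $a, b$ of~$L$ by an edge when $\Phi\inv a \le b \le \Phi a$ holds. In
this case $a \wedge b$ lies in $[\Phi\inv a, a]$, and $b$ lies in
$[a \wedge b, \Phi(a \wedge b)]$. So the graph is locally finite.

We claim that the ball with center~$a$ and radius~$r$ is
$[\Phi^{-r}a, \Phi^r a]$. The ball is clearly included in this interval.
Conversely, let $b$ lie in the interval, with $r \ge 1$, and put
$c = \Phi\inv a \vee \Phi^{1-r}b$. Then we have $\Phi\inv a \le c \le \Phi a$ and
$\Phi^{1-r}b \le c \le \Phi^{r-1}b$, and the claim follows by induction. In
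particular the graph is connected.

If finitely many intervals of a lattice intersect pairwise, each lower endpoint
lies below each upper endpoint, so the join of the lower endpoints belongs to all
of them. As balls are finite, the same conclusion holds for arbitrary families
of balls. Hence $G$ is Helly.

Finally, $\phi^m$ is the identity on~$\DD$, hence on~$\Env(\DD)$.
By~\eqref{E:Nat}, the element $z = \Delta^{[m]}(o)$ is central in~$G$ and acts
on~$L$ as~$\Phi^m$. If $z$ has finite order, the inequalities $a \le \Phi a$ force
$\Phi$ to be the identity. Then $L$ is a point, since $\Phi$ is a shift, and $G$
is finite.
\end{proof}

\begin{coro}
\label{C:Artin}
An irreducible Artin--Tits group of finite rank and non-spherical type is not a
group of any finite Garside germ whose category admits common right-multiples.
\end{coro}

\begin{proof}
Such a group is infinite. Its center is trivial, by the $K(\pi,1)$ theorem
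of~\cite{OAI} and the theorem of~\cite{JS} that deduces the triviality of the
center from the $K(\pi,1)$ property. Now apply Corollary~\ref{C:Helly}.
\end{proof}

\begin{rema}
Both hypotheses of Corollary~\ref{C:Helly} are needed. The face poset of a finite
simplicial complex is a finite category, and a Garside family in itself. So,
without common multiples, every finitely presented group occurs. Nor can
finiteness be replaced with finite height. In the Baumslag--Solitar group
$\langle a, t \mid at = ta^2 \rangle$, which is not automatic, the submonoid
generated by $a^{\pm1}$ and~$t$ admits common right-multiples, and
$\langle a \rangle \cup t\langle a \rangle$ is a Garside family of height one in
it.
\end{rema}

%%%%%%%%
\section{Recognizing right-cancellativity}
\label{S:Undec}

The two-sided germ~$\pi(\SSS)$ is computable from a finite germ~$\SSS$. One might
therefore expect to be able to decide whether $\Cat(\SSS)$ embeds in its
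enveloping groupoid. We shall see that this depends on the number of objects.

\subsection{One object}

For monoids, the classical counting argument gives a criterion.

\begin{prop}
Assume that $M$ is a left-cancellative monoid with common right-multiples and a
finite Garside family~$\SSS$. Then $M$ is right-cancellative if and only if
$\partial$ is injective on~$\SSS$.
\end{prop}

\begin{proof}
If $M$ is right-cancellative, the equality $s\,\partial s = \Delta$ shows that
$\partial$ is injective. Conversely, if $\partial$ is injective, then $\phi$
permutes~$\SSS$. So the idempotent~$\pi$ is the identity, and $M = \pi(M)$ is
cancellative by Theorem~\ref{T:Two}.
\end{proof}

\subsection{Two objects}

\begin{theo}
\label{T:Undec}
No algorithm decides, given a finite Garside germ~$\SSS$, whether $\Cat(\SSS)$ is
right-cancellative, nor whether it embeds in a groupoid. This remains true for
germs with two objects, no nontrivial invertible element, and common
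right-multiples.
\end{theo}

We first encode a homomorphism of monoids in a germ. Let $\Sigma$ be a finite
alphabet, $M$ a Garside monoid, and $h\colon \Sigma^* \to M$ a homomorphism. We
define a category~$\CC_h$ with two objects $x, y$ by
\[
\CC_h(x,x) = \Sigma^*, \quad \CC_h(y,y) = M, \quad
\CC_h(x,y) = \{eg \mid g \in M\}, \quad \CC_h(y,x) = \emptyset.
\]
Here $e$ is a new symbol, and the mixed products are given by
$w \cdot eg = e\,(h(w)g)$ and $eg \cdot g' = e\,(gg')$. Let $\Omega$ be a positive
power of the Garside element of~$M$ that is a multiple of~$h(\sigma)$ for
every~$\sigma$ in~$\Sigma$. It is again a Garside element. Let $D$ be the finite
set of its divisors.

\begin{lemm}
\label{L:Ch}
The category~$\CC_h$ is left-cancellative, has no nontrivial invertible element,
and admits common right-multiples, and
\[
\SSS_h = \{1_x\} \cup \Sigma \cup eD \cup D
\]
is a Garside family in it. Moreover, $\CC_h$ is right-cancellative if and only if
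it embeds in a groupoid, if and only if $h$ is injective.
\end{lemm}

\begin{proof}
The monoids $\Sigma^*$ and~$M$ are cancellative and have no nontrivial invertible
element. It follows that $\CC_h$ is left-cancellative and has no nontrivial
invertible element. Clearly $\SSS_h$ generates~$\CC_h$. A right-divisor of~$eg$
has the form $g'$ or~$eg'$, with $g'$ a right-divisor of~$g$ in~$M$. Hence
$\SSS_h$ is closed under right-divisor.

The first letter of a nonempty word of~$\Sigma^*$ is an $\SSS_h$-head of that
word. For $g$ in~$M$, the left-gcd~$g_1$ of~$g$ and~$\Omega$ is an $\SSS_h$-head
of~$g$. We claim that $eg_1$ is an $\SSS_h$-head of~$eg$. Indeed, for $d$ in~$D$,
the relation $ed \dive eg$ means $d \dive g$, and it implies $ed \dive eg_1$. For
$\sigma$ in~$\Sigma$, the relation $\sigma \dive eg$ means $h(\sigma) \dive g$. As
$h(\sigma)$ lies in~$D$, it implies $h(\sigma) \dive g_1$, that is,
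$\sigma \dive eg_1$. So $\SSS_h$ is a Garside family by
Proposition~\ref{P:Crit}. It has greatest elements $e\Omega$ and~$\Omega$, so
$\CC_h$ admits common right-multiples by Proposition~\ref{P:Delta}.

Elements of~$\Sigma^*$ and of~$M$ can always be cancelled on the right, whereas
$w \cdot eg = w' \cdot eg$ is equivalent to $h(w) = h(w')$. So $\CC_h$ is
right-cancellative exactly when $h$ is injective. By Ore's theorem, this is also
equivalent to embeddability in a groupoid.
\end{proof}

The next lemma is a form of the undecidability of unique decipherability in a
product of free monoids~\cite{CR}. We include a proof. Recall that an instance of
Post's correspondence problem is a list of pairs
$(u_1, v_1), \ldots, (u_n, v_n)$ of words on $\{0,1\}$, and that a solution is a
nonempty sequence of indices satisfying
$u_{i_1} \cdots u_{i_k} = v_{i_1} \cdots v_{i_k}$. The existence of a solution is
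undecidable~\cite{Pos}.

\begin{lemm}
\label{L:Post}
Given an instance as above, put $A = \{p, q, d, c_1, \ldots, c_n\}$ and
$B = \{0, 1, \#\}$. Let $\Sigma$ consist of letters
$\alpha_i, \alpha'_i, \beta_i, \beta'_i$ for $1 \le i \le n$ and of two letters
$\omega, \omega'$. Define $h\colon \Sigma^* \to A^* \times B^*$ by
\begin{align*}
h(\alpha_i) &= (pc_id, u_i), & h(\beta_i) &= (c_id, u_i), & h(\omega) &= (q, \#),\\
h(\alpha'_i) &= (pc_i, v_i), & h(\beta'_i) &= (dc_i, v_i), & h(\omega') &= (dq, \#).
\end{align*}
Then $h$ is injective if and only if the instance has no solution.
\end{lemm}

\begin{proof}
If $(i_1, \ldots, i_k)$ is a solution, the two words
\begin{equation}
\label{E:Words}
\alpha_{i_1}\beta_{i_2} \cdots \beta_{i_k}\omega
\qquad\text{and}\qquad
\alpha'_{i_1}\beta'_{i_2} \cdots \beta'_{i_k}\omega'
\end{equation}
have the same image.

Conversely, assume $h(w) = h(w')$ with $w \ne w'$. After cancelling their longest
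common prefix, we may assume that $w$ and~$w'$ begin with different letters;
neither is empty, since no letter has a trivial image. Of the first components of
the images of these two letters, one is a prefix of the other. So, up to
exchanging $w$ and~$w'$, the letters are $\alpha_i$ and~$\alpha'_i$ for some~$i$.

At this point the first component read in~$w$ exceeds the one read in~$w'$ by the
letter~$d$. So the next letter of~$w'$ is some~$\beta'_j$ or is~$\omega'$. In the
first case, the next letter of~$w$ must be~$\beta_j$, and the excess is $d$ again.
In the second case, it must be~$\omega$. Hence $w$ and~$w'$ have prefixes of the
form~\eqref{E:Words}. Comparing second components, we see that one of the words
$u_{i_1} \cdots u_{i_k}\#$ and $v_{i_1} \cdots v_{i_k}\#$ is a prefix of the
other. As $\#$ occurs only at the end of each, they are equal, and we have found
a solution.
\end{proof}

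\begin{proof}[Proof of Theorem~\ref{T:Undec}]
The monoid $M_0 = \langle a, b \mid a^3 = b^3 \rangle^+$ is a Garside monoid with
Garside element~$a^3$ \cite{DP}. The elements $ab$ and~$ab^2$ freely generate a
free submonoid of~$M_0$, as their images in
$\mathbb{Z}/3 * \mathbb{Z}/3$ show. So every finitely generated free monoid embeds
effectively in~$M_0$.

Starting from an instance of Post's problem, compose the homomorphism of
Lemma~\ref{L:Post} with an embedding of $A^* \times B^*$ in the Garside monoid
$M = M_0 \times M_0$, and call the result~$h$. As $M$ has a finite homogeneous
presentation, the element~$\Omega$ and the partial product of~$\SSS_h$ are
computable. We have $\Cat(\SSS_h) = \CC_h$. By Lemmas~\ref{L:Ch}
and~\ref{L:Post}, this category is right-cancellative, and embeds in a groupoid,
exactly when the instance has no solution.
\end{proof}

In these examples the two-sided category~$\pi(\CC_h)$ is always the same
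monoid~$M$. The undecidability lies entirely in the part of the category that the
retraction~$\pi$ discards.

%%%%%%%%
\end{document}
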